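\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\eqn}[1]{Eq.\,(\ref{#1})}
\newcommand{\sct}[1]{Sect.\,\ref{#1}}
\newcommand{\dd}{{\rm d}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\title{Geometrically convergent approximations\\ to fixed order QCD calculations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an explicit linear formula that combines the low-energy, threshold and
high-energy expansions of a two-point function, including their logarithms. Its
main assumption is that the singular points form a known finite set. We prove
that it converges geometrically, also on the cut, and that the convergence factors
of the separate expansions multiply. The rate is optimal among methods that rely
on analyticity and bounds alone. After a local re-expansion, geometric convergence
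is uniform in the whole kinematical range. In contrast, we show that the error of
the established Pad\'e procedure is at least $e^{-C\sqrt N}$ near a four-quark
threshold, where $N$ is the number of input terms. The method extends to singlet
diagrams and to on-shell quantities.
\end{abstract}

\section{Introduction}

Expansions of multi-loop diagrams around special kinematical points are often
available long before the diagrams are known for general momenta. For a
heavy-quark correlator these points are zero momentum, the pair threshold and
infinite momentum. The usual way to join the three expansions is a conformal
mapping followed by a Pad\'e approximation~\cite{BFT,BB,CKS}. This procedure and
its applications are reviewed in~\cite{review}. It has since been extended to four
loops and to some thirty orders of the three-loop
expansions~\cite{HMZ,KMMM,BMM}, and a variant based on Mellin--Barnes transforms
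was developed in~\cite{GP}.

Numerically these approximations work very well. Their errors are estimated
heuristically, however, and Maier and Marquard~\cite{MM} describe it as an open
question whether and in which sense the Pad\'e scheme converges as more
information is added. The rigorous results we know of use series without
logarithms. Stahl's theorem~\cite{Stahl} gives convergence in capacity. For
Stieltjes functions, Pad\'e approximants converge off the
cut~\cite{MP,DHR}, but slowly close to it~\cite{boot}. The work closest to ours is
that of Costin and Dunne~\cite{CD}. They proved that the best use of one Taylor
series is to re-expand it in the variable $\zeta$ that uniformizes the Riemann
surface, with an error of order $|\zeta|^n$ after $n$ terms. Expansions at branch
points do not enter their optimality theorem.

In this paper we construct an approximation that uses all three expansions and
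provably converges. \sct{general} describes it for the hadronic $R$ ratio.
\sct{error} shows that each expansion at a branch point improves the bound
of~\cite{CD} by an explicit, exponentially small factor, and that this factor is
optimal. In \sct{uniform} we make geometric convergence uniform through all
thresholds, and in \sct{pade} we prove that the Pad\'e procedure cannot achieve
this. The remaining sections treat the other problems of~\cite{review}: singlet
diagrams, the on-shell quark mass and decay rates.

\section{General procedure}\label{general}

Let $\Pi(z)$, $z=q^2/(4m^2)$, be a fixed order non-singlet contribution to the
polarization function, and $R=12\pi\,\Im\Pi(z+i0)$. On the physical sheet $\Pi$ is
analytic except for the cut $[1,\infty)$. We make two assumptions.
\begin{itemize}
\item[(A)] There is a finite set $S\supset\{0,1,\infty\}$ such that $\Pi$ can be
continued analytically along every path that avoids $S$.
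\item[(B)] When a point $s\in S$ is approached on the physical sheet, $\Pi$ has a
convergent expansion in $t=s-z$ (or $t=1/z$ for $s=\infty$),
\begin{equation}\label{local}
\Pi=\sum_{j=0}^{J}\sum_{\lambda\ge\lambda_0}a_{\lambda j}\,t^\lambda\ln^j t\,,
\qquad \lambda\in\mathbb Z/\nu\,.
\end{equation}
The numbers $J$, $\lambda_0$ and the positive integer $\nu$ may depend on $s$.
\end{itemize}
Both hold whenever the master integrals obey differential equations with rational
coefficients, regular singular points and rational exponents. We will not use
these equations. Only $S$ is needed, and any larger finite set will do. At two
loops $S=\{0,1,\infty\}$. The three-loop QED calculation of~\cite{FNT} also
involves $z=1/4$ and $z=4$. At the pair threshold one has $\nu=2$.

In place of the usual conformal variable
$\omega=(1-\sqrt{1-z})/(1+\sqrt{1-z})$ we use, as in~\cite{CD}, the universal
covering $z(\tau)$ of $\hat{\mathbb C}\setminus S$ by the upper half plane. We
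normalize it so that the physical point $z=0$ is $\tau=i\infty$, and a loop around
it is $\tau\to\tau+1$. By (A), and because $\Pi$ is regular at the origin,
\begin{equation}
f(\zeta)=\Pi(z(\tau))\,,\qquad \zeta=e^{2\pi i\tau}\,,
\end{equation}
is analytic for $|\zeta|<1$. The first $n_0$ Taylor coefficients of $\Pi$
determine those of $f$. Apart from the points of $S$, the physical cut lies
{\em inside} the unit disc.

The other points of $S$ become cusps. Each of them is reached from the physical
sheet at one or several real values $\tau_a$, that is, at points
$p_a=e^{2\pi i\tau_a}$ of the unit circle. To each cusp belongs a coordinate
\begin{equation}
w_a=\frac{2\pi i\kappa_a}{\tau-\tau_a}=\frac{4\pi^2\kappa_a}{\ln(p_a/\zeta)}\,,
\end{equation}
which maps the upper half plane onto $\Re w_a>0$. The constant $\kappa_a>0$ is
fixed by requiring that a loop around the singular point shifts $w_a$ by $2\pi i$.
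Then $t=e^{-w_a}\varphi(e^{-w_a})$, with $\varphi$ analytic and nonzero at the
origin, and \eqn{local} turns into
\begin{equation}\label{cusp}
f=\sum_{j=0}^J w_a^j\,F_j(w_a)\,,\qquad
F_j(w)=\sum_{\lambda\ge\lambda_0}c_{\lambda j}\,e^{-\lambda w}\,.
\end{equation}
The $a_{\lambda j}$ with $\lambda<n$ determine the $c_{\lambda j}$ with
$\lambda<n$.

The series in \eqn{cusp} converges in the entire half plane $\Re w_a>0$. To see
this, put $L=2\pi\nu$ and note that for large $\Re w$
\[
f(w+ikL)=\sum_j(w+ikL)^jF_j(w)\,,\qquad k=0,\dots,J\,,
\]
where $f$ is regarded as a function of $w=w_a$. This linear system has a constant,
nonzero Vandermonde determinant. Its solution continues each $F_j$ to $\Re w>0$,
where it remains periodic with period $iL$. The Fourier coefficients therefore
satisfy
\begin{equation}\label{growth}
|c_{\lambda j}|\le C_\sigma\,e^{\sigma\lambda}\qquad\mbox{for every }\sigma>0\,.
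\end{equation}

Suppose now that we know $n_0\ge0$ Taylor coefficients and, at finitely many
distinct cusps $p_a$, all terms with $\lambda<n_a$, where $n_a\ge0$. We write
\begin{equation}
T_a(\zeta)=\sum_{j}\sum_{\lambda<n_a}c_{\lambda j}\,w_a^j\,e^{-\lambda w_a}\,,
\qquad N=n_0+\sum_an_a\,.
\end{equation}
The construction rests on the fact that $w_a$ has a simple pole at $\zeta=p_a$.
Hence $T_a$ is {\em single-valued} in a punctured neighborhood of $p_a$: the
branch point has become an isolated singularity, at which a Laurent series exists.

Next we need a function that vanishes to the order of the input at all expansion
points. We take
\begin{equation}\label{theta}
\Theta(\zeta)=\zeta^{n_0}\exp\Big(-\sum_an_ah_a(\zeta)\Big)\,,\qquad
h_a(\zeta)=2\pi^2\kappa_a\,\frac{p_a+\zeta}{p_a-\zeta}\,.
\end{equation}
This is an inner function in the sense of~\cite{Garnett}. Three properties of
$h_a$ will be used:
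\begin{itemize}
\item $\Re h_a=2\pi^2\kappa_a(1-|\zeta|^2)/|p_a-\zeta|^2$ is positive inside the
unit circle and negative outside.
\item $h_a-w_a$ is analytic near $p_a$ and vanishes at $p_a$, because
$h_a=2\pi^2\kappa_a\coth[\frac12\ln(p_a/\zeta)]$.
\item $\Re h_a\ge\Re w_a$ in the disc, because the partial fraction series of the
cotangent gives $h_a=\sum_{k\in\mathbb Z}w_a(\tau+k)$, summed symmetrically.
\end{itemize}

Let $Q_0$ be the principal part of $f/\Theta$ at $\zeta=0$, and let $Q_a$ be the
principal part of $T_a/\Theta$ at $p_a$,
\begin{equation}\label{Qa}
Q_a(\zeta)=\frac1{2\pi i}\oint_{p_a}\frac{T_a(y)}{\Theta(y)}\,\frac{\dd y}{\zeta-y}\,.
\end{equation}
The contour is a small counterclockwise loop that does not enclose $\zeta$. Our
approximation is
\begin{equation}\label{approx}
A(\zeta)=\Theta(\zeta)\Big[Q_0(\zeta)+\sum_aQ_a(\zeta)\Big]\,.
\end{equation}
It depends linearly on the input and on nothing else about $f$. It has no poles in
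the disc, so no approximants have to be discarded.

\eqn{approx} is modeled on Hermite's interpolation formula~\cite{Walsh}, with
$\Theta$ in the role of the node polynomial. Without cusps it is the Taylor
polynomial in $\zeta$, which is the approximation of~\cite{CD}. Expansions in
modular variables of this kind are also familiar from elliptic Feynman
integrals~\cite{BSW}.

\section{The error of the approximation}\label{error}

\begin{theorem}\label{main}
Assume {\rm(A)} and {\rm(B)}. For every compact subset $K$ of the unit disc and
every $\epsilon>0$ there is a constant $C$, independent of $n_0$ and the $n_a$,
such that for $\zeta\in K$
\begin{equation}\label{bound}
|f(\zeta)-A(\zeta)|\le C\,e^{\epsilon N}|\Theta(\zeta)|
=C\,e^{\epsilon N}\,|\zeta|^{n_0}\prod_ae^{-n_a\Re h_a(\zeta)}\,.
\end{equation}
\end{theorem}

\begin{proof}
Choose $\delta<1$ so small that the discs $B_a=\{|y-p_a|\le\delta\}$ are disjoint,
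do not meet $K$, and satisfy $|h_a-w_a|\le\epsilon$ on $B_a$. Then choose
$r\in(1-\delta,1)$ so close to $1$ that $K\subset\{|\zeta|<r\}$, that
$-\ln r\le\epsilon$, and that for each $a$
\begin{equation}\label{small}
\Re h_a(y)\le\epsilon\qquad\mbox{if }|y|\ge r\mbox{ and }|y-p_a|\ge\delta\,.
\end{equation}
Split the circle $|y|=r$ into the arcs $\gamma_a$ inside $B_a$ and the rest,
$\gamma_0$. Let $\gamma_a'$ be the part of $\partial B_a$ with $|y|\ge r$. All
circles are oriented counterclockwise.

By Cauchy's theorem,
\[
\frac1{2\pi i}\oint_{|y|=r}\frac{f(y)}{\Theta(y)}\,\frac{\dd y}{y-\zeta}
=\frac{f(\zeta)}{\Theta(\zeta)}-Q_0(\zeta)\,.
\]
The closed curve $\gamma_a'-\gamma_a$ winds once around $p_a$ and can be used in
\eqn{Qa}. Subtracting the $Q_a$ gives the exact remainder
\begin{equation}\label{exact}
f(\zeta)-A(\zeta)=\frac{\Theta(\zeta)}{2\pi i}
\bigg[\int_{\gamma_0}\frac{f}{\Theta}
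+\sum_a\int_{\gamma_a}\frac{f-T_a}{\Theta}
+\sum_a\int_{\gamma_a'}\frac{T_a}{\Theta}\bigg]\frac{\dd y}{y-\zeta}\,.
\end{equation}
The contours do not depend on the orders and stay away from $K$, so it suffices to
bound the three integrands. From \eqn{small} and the choice of $\delta$ and $r$,
\[
|\Theta|^{-1}\le e^{\epsilon N}\ \mbox{ on }\gamma_0\,,\qquad
|\Theta|^{-1}\le e^{\epsilon N}\,|e^{n_aw_a}|\ \mbox{ on }\gamma_a\cup\gamma_a'\,.
\]
On $\gamma_0$ the function $f$ is bounded.

The arc $\gamma_a$ is a compact subset of the disc. On it $|w_a|$ is bounded and
$\Re w_a\ge2\sigma$ for some $\sigma\in(0,\epsilon]$. By \eqn{growth},
\[
|(f-T_a)\,e^{n_aw_a}|\le C\sum_{\lambda\ge n_a}e^{\sigma\lambda-2\sigma(\lambda-n_a)}
\le C'e^{\epsilon n_a}\,.
\]

On $\gamma_a'$, $|w_a|$ is again bounded, and
$\Re w_a\le\Re h_a+\epsilon\le2\epsilon$. Using \eqn{growth} with
$\sigma=\epsilon$,
\[
|T_a\,e^{n_aw_a}|\le C\sum_{\lambda_0\le\lambda<n_a}e^{\epsilon\lambda+2\epsilon(n_a-\lambda)}
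\le C'e^{2\epsilon n_a}\,.
\]
All integrands are thus $O(e^{3\epsilon N})$. Renaming $\epsilon$ completes the
proof.
\end{proof}

No positivity is required, nor any bound on the growth of $\Pi$ on distant sheets.
Since $|\zeta|$ and all $e^{-\Re h_a}$ stay below $1$ on $K$, the convergence is
geometric in $N$, however $N$ is shared among the expansions.

The factor $|\Theta|$ cannot be improved, in the same sense in which
$|\zeta|^{n_0}$ is optimal in~\cite{CD}. For $\eta>0$ consider
$f_\pm=f\pm\eta\,\Theta$. These functions are analytic on the same Riemann surface
as $f$ and differ from it by at most $\eta$ everywhere. They also have the same
input as $f$, because $\Theta=O(\zeta^{n_0})$ at the origin and
$|\Theta|\le|e^{-n_aw_a}|=O(|t|^{n_a})$ at each cusp. Any method, linear or not,
that computes a number $\tilde f$ from the input therefore has
\begin{equation}\label{lower}
\max_\pm|f_\pm(\zeta)-\tilde f|\ge\eta\,|\Theta(\zeta)|\,.
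\end{equation}
For \eqn{approx} the error is at most $(Ce^{\epsilon N}+\eta)|\Theta|$ for both
functions. The two bounds agree up to $e^{o(N)}$. Note that $f_\pm$ need not keep
the form (\ref{local}) beyond the input orders. A method that exploits this form
to all orders is thus not restricted by \eqn{lower}, and we will use this freedom
near the cusps in the next section.

As an example, take $S=\{0,1,\infty\}$. Here $\zeta$ is the elliptic nome
$\exp[-\pi{\bf K}(1-z)/{\bf K}(z)]$, with ${\bf K}(z)$ the complete elliptic
integral of parameter $z$. Threshold and infinity lie at $\tau_1=0$ and
$\tau_\infty=1/2$, both with $\kappa=1/4$, so that
\begin{equation}
\Theta=\zeta^{n_0}\exp\bigg[-\frac{\pi^2}2\bigg(n_1\frac{1+\zeta}{1-\zeta}
+n_\infty\frac{1-\zeta}{1+\zeta}\bigg)\bigg]\,.
\end{equation}
The upper side of the cut is $2\tau=e^{i\phi}\cos\phi$, $0<\phi<\pi/2$. On it
\[
-\ln|\zeta|=\pi\sin\phi\cos\phi\,,\qquad \Re w_1=\pi\tan\phi\,,\qquad
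\Re w_\infty=\pi\cot\phi\,.
\]
With $b=\sin\phi\cos\phi\le1/2$, the sum of the three is
$\pi(b+1/b)\ge5\pi/2$. For $n_0=n_1=n_\infty=n$ we obtain, at every point of the
cut,
\begin{equation}
|\Theta|\le e^{-5\pi n/2}\approx(3.9\cdot10^{-4})^n\,.
\end{equation}
At $z=2$, where $\zeta=ie^{-\pi/2}$, the convergence factors per order are
\begin{center}
\begin{tabular}{ll}
high-energy series in $1/z$ & $1/2$\\
optimal use of the moments~\cite{CD} & $e^{-\pi/2}\approx0.21$\\
threshold or high-energy series in $e^{-w}$ & $e^{-\pi}\approx0.043$\\
\eqn{approx} with all three expansions &
$e^{-\pi/2-\pi^2\tanh(\pi/2)}\approx2.4\cdot10^{-5}$
\end{tabular}
\end{center}
For larger sets $S$ the covering map must in general be determined numerically.
It depends on $S$ alone, so this has to be done only once for all currents and
color structures with the same singular points.

\section{Uniform approximation through the thresholds}\label{uniform}

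Theorem~\ref{main} excludes small neighborhoods of the points of $S$. These
include thresholds such as $z=4$, for which normally no expansion is supplied. We
close the gap by computing the local expansion from $A$ itself.

Fix a cusp, with or without input, and write $w=w_a$. For $\sigma>0$ let $\Gamma$
be the segment $\Re w=\sigma$, $|\Im w|\le(J+1)L/2$. In the $z$-plane this is a
path that winds $\nu(J+1)$ times around the singular point. For $0\le\theta\le L$
and $k=0,\dots,J$ define points of $\Gamma$ and Lagrange polynomials by
\begin{equation}
u_k=\sigma+i\Big(\theta+kL-\frac{(J+1)L}2\Big)\,,\qquad
\ell_k(w,\theta)=\prod_{l\ne k}\frac{w-u_l}{u_k-u_l}\,.
\end{equation}
For any continuous function $g$ on $\Gamma$, define $c_{\lambda j}[g]$ by comparing
powers of $w$ in
\begin{equation}\label{extract}
\sum_{j=0}^Jc_{\lambda j}[g]\,w^j=\frac1L\int_0^L\dd\theta\;e^{\lambda u_0}
\sum_{k=0}^J\ell_k(w,\theta)\,g(u_k)\,.
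\end{equation}

Since $F_j(u_k)=F_j(u_0)$, Lagrange interpolation gives
$\sum_k\ell_k(w,\theta)f(u_k)=\sum_jw^jF_j(u_0)$. The integral over $\theta$ then
projects out one Fourier mode, and so $c_{\lambda j}[f]=c_{\lambda j}$. By
linearity and Theorem~\ref{main},
\begin{equation}\label{coef}
|c_{\lambda j}-c_{\lambda j}[A]|\le C\,e^{\sigma\lambda}\max_\Gamma|f-A|
\le C'\,e^{\sigma\lambda}\,e^{\epsilon N}\max_\Gamma|\Theta|\,,
\end{equation}
with constants independent of $\lambda$. The image of $\Gamma$ is compact in the
disc. Every coefficient of the local expansion is therefore predicted with a
geometrically small error.

We call a term of \eqn{cusp} singular if $\lambda<0$, or if $\lambda=0$ and $j>0$.
The singular terms are the Coulomb singularities and the leading high-energy
logarithms, which the Pad\'e procedure takes as input as well. At a point where
$\Pi$ is finite there are none.

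Define $\Pi_N$ as follows. Near each singular point of the physical sheet, for
$\Re w_a\ge\sigma+1$, use \eqn{cusp} with the exact singular terms and with
$c_{\lambda j}[A]$ for all other coefficients. Take $\sigma$ large enough for these
neighborhoods to be disjoint. Elsewhere put $\Pi_N=A$.

\begin{theorem}\label{unif}
Assume {\rm(A)} and {\rm(B)}, and let $\nu$, $J$ and the singular terms be known at
each point of $S$ on the physical sheet. There are constants $C$ and $\rho<1$ such
that
\begin{equation}
|\Pi(z)-\Pi_N(z)|\le C\rho^N
\end{equation}
on the whole physical sheet, including both sides of the cut. In particular,
$12\pi\,\Im\Pi_N$ converges to $R$ uniformly and geometrically for
$4m^2<q^2<\infty$.
\end{theorem}

\begin{proof}
Divide the physical sheet into its upper and lower halves, and slit these from any
non-real points of $S$. The pieces lift to a compact subset of the $\zeta$-disc
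together with finitely many regions $\Re w_a\ge\sigma+1$, in which $\Im w_a$ is
bounded.

On the compact set, and on the finitely many segments $\Gamma$,
Theorem~\ref{main} with small enough $\epsilon$ gives $|f-A|\le C\rho^N$ for some
$\rho<1$. In a cusp region, \eqn{coef} bounds the error by
\[
C\rho^N\Big(1+\sum_{j=0}^J\sum_{\lambda\ge1/\nu}|w|^je^{-\lambda(\Re w-\sigma)}\Big)\,.
\]
The bracket is bounded for $\Re w\ge\sigma+1$ and bounded $\Im w$.
\end{proof}

That logarithmic variables can overcome the slow convergence of rational functions
at branch points is also the idea of~\cite{NT}. There the approximation is built
from values of the function rather than from truncated expansions.

\section{A limit on the accuracy of Pad\'e approximants}\label{pade}

The Pad\'e procedure splits $\Pi$ into three parts: a threshold subtraction, a
subtraction of the high-energy logarithms, and a remainder approximated by a
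rational function of $\omega$. We keep the threshold subtraction $\Phi$ fixed, and
assume it analytic along the upper side of the cut for $z>1$. The number of moments
and of high-energy terms may grow, as in~\cite{BMM,MM}.

Put $z=\cosh^2\chi$. Then $z$, $\omega$ and $v=\sqrt{1-1/z}$ are rational in
$e^\chi$, and $\ln[(v-1)/(v+1)]$ is linear in $\chi$. The high-energy subtractions
of~\cite{BMM} are products of powers of $v$, $1/z$ and a bounded power of this
logarithm. The resulting approximants therefore have the form
\begin{equation}\label{class}
\Phi+\frac ED\,,\qquad E,D\in{\cal E}_{n,d}
=\Big\{\sum_{|k|\le n}P_k(\chi)\,e^{k\chi}:\ \deg P_k\le d\Big\}\,,
\end{equation}
where the $P_k$ are polynomials, $d$ is fixed and $n=O(N)$. The same is true of the
approximants of~\cite{GP} if the number of moments grows while the other input is
fixed.

Suppose that a new channel opens at $z_*>1$, as the four-quark channel does at
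$z_*=4$ from order $\alpha_s^2$ on. By this we mean that near $z_*$ one has
$R=R_-+R_+$, where $R_-$ is analytic and
\begin{equation}\label{channel}
R_+=0\ \mbox{ for }z\le z_*\,,\qquad |R_+|\ge c\,(z-z_*)^\alpha\ \mbox{ for }z>z_*\,,
\end{equation}
with some $c,\alpha>0$.

\begin{theorem}\label{barrier}
Let $I$ be an open interval of the cut containing $z_*$. There is a constant $C$
such that, for all large $n$, every function of the form {\rm(\ref{class})}
satisfies
\begin{equation}
\sup_I\big|R-12\pi\,\Im(\Phi+E/D)\big|\ge e^{-C\sqrt n}\,.
\end{equation}
\end{theorem}

The proof adapts Newman's argument for the rational approximation of
$|x|$~\cite{Newman}. Its first step is a growth estimate of the kind found by
Tijdeman~\cite{Tij}.

\begin{proof}
We use $x=\chi-\chi_*$; this shift leaves ${\cal E}_{n,d}$ unchanged. We first
show that every nonzero $E\in{\cal E}_{n,d}$ obeys
\begin{equation}\label{newman}
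\int_0^1\bigg|\ln\bigg|\frac{E(x)}{E(-x)}\bigg|\bigg|\,\frac{\dd x}x\le C_d\,n\,.
\end{equation}

Let $s_1,\dots,s_\mu$ list the integers from $-n$ to $n$, each $d+1$ times, so that
$\mu=O(n)$. Let $M$ be the maximum of $|E|$ on $|x|\le1$. Newton interpolation of
$s\mapsto e^{xs}$ at the $s_i$ gives
\[
E(x)=\sum_{k<\mu}b_k(x)\,\big[(\partial-s_1)\cdots(\partial-s_k)E\big](0)\,,
\]
as one checks on the basis functions $x^le^{s_ix}$. The divided differences $b_k$
satisfy $|b_k(x)|\le|x|^ke^{n|x|}/k!$. By Cauchy's estimates, the square bracket is
at most $(n+\mu)^kM$ in modulus. Hence $|E(x)|\le e^{(2n+\mu)|x|}M$ for all complex
$x$.

Choose $x_1$ with $|x_1|\le1$ and $|E(x_1)|=M$. Then $|E(x)/E(x_1)|\le e^{Cn}$ for
$|x-x_1|\le8$. By Jensen's formula, $E$ has $O(n)$ zeros $\beta$ in
$|x-x_1|\le4$. By Landau's lemma (\cite{Tit}, \S3.9, Lemma~$\alpha$), this growth
bound also implies $E'/E=\sum_\beta(x-\beta)^{-1}+O(n)$ for $|x-x_1|\le2$.
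Integrating from $-x$ to $x$,
\[
\ln\bigg|\frac{E(x)}{E(-x)}\bigg|=\sum_\beta\ln\bigg|\frac{x-\beta}{x+\beta}\bigg|+O(nx)\,,
\qquad0<x\le1\,.
\]
Each zero contributes at most
\[
\int_0^\infty\ln\bigg|\frac{x+|\beta|}{x-|\beta|}\bigg|\,\frac{\dd x}x\le\frac{\pi^2}2
\]
to the integral in \eqn{newman}, which proves that inequality.

Now $R_--12\pi\,\Im\Phi$ is an analytic function of $e^x-1$ near $x=0$. Its Taylor
polynomial $P$ of degree $n$ in this variable approximates it within $O(2^{-n})$ on
a fixed small interval $|x|\le\delta\le1$, which we take inside $I$. For real $x$,
the function $\Psi=12\pi\,\Im(E/D)-P$ is a quotient of two elements of
${\cal E}_{3n,2d}$. On $|x|\le\delta$ it satisfies $|\Psi-R_+|\le\eta$, where $\eta$
is the supremum in the theorem plus $O(2^{-n})$.

By \eqn{channel}, $|R_+|\ge c'x^\alpha$ for $0<x\le\delta$. Define $x_0$ by
$c'x_0^\alpha=2\eta$. If $x_0\ge\delta$, then $\eta$ is bounded below and we are
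done. Otherwise, for $x_0\le x\le\delta$, we have $|\Psi(x)|\ge c'x^\alpha/2$ and
$|\Psi(-x)|\le c'x_0^\alpha/2$. Applying \eqn{newman} to the numerator and the
denominator of $\Psi$,
\[
\frac\alpha2\ln^2\frac\delta{x_0}\le\int_{x_0}^\delta
\ln\bigg|\frac{\Psi(x)}{\Psi(-x)}\bigg|\,\frac{\dd x}x\le Cn\,.
\]
Thus $x_0\ge\delta\,e^{-C'\sqrt n}$ and $\eta\ge e^{-C''\sqrt n}$. The term
$O(2^{-n})$ is negligible for large $n$.
\end{proof}

The theorem holds for every choice of the coefficients, not just for those found by
matching expansions. It gives a partial answer to the question of~\cite{MM}: if the
Pad\'e scheme converges uniformly across the four-quark threshold, it does so at
best like $e^{-C\sqrt N}$. With the same input, Theorem~\ref{unif} gives $\rho^N$.

\section{Singlet diagrams}\label{singlet}

Massless cuts turn $z=0$ into a branch point. In~\cite{sing,review} they are
removed by a dispersion integral before the Pad\'e approximation is made, which
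requires their analytic form.

We can do without this information by treating the origin as one more cusp. Assume
(A) and (B), let $\zeta=(\tau-i)/(\tau+i)$ be the disc coordinate on the full
universal covering, and put $n_0=0$. The local coordinates can then be chosen as
\begin{equation}
w_a=h_a=k_a\,\frac{p_a+\zeta}{p_a-\zeta}\,,
\end{equation}
with $k_a>0$ again fixed by the period $2\pi i$. The properties of $h_a$ listed in
\sct{general} remain true, the last two trivially so. Theorems~\ref{main}
and~\ref{unif} and the lower bound (\ref{lower}) hold with the same proofs. The
low-energy expansion, with its logarithms, enters \eqn{approx} through a term
$Q_a$.

\section{On-shell quark mass and decay rates}\label{onshell}

The ratio of on-shell and $\overline{\rm MS}$ masses~\cite{mass} and the top decay
rate~\cite{top} are obtained as the finite limit at $z=q^2/m^2=1$ of a function
whose expansions are known elsewhere. The point of interest is now a branch point.
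It lies on the boundary of the $\zeta$-disc, where the geometric bound
of~\cite{CD} gives no information.

For a function satisfying (A) and (B), the required limit is the coefficient
$c_{00}$ at the cusp $z=1$. According to \eqn{extract} it is approximated by
\begin{equation}\label{os}
c_{00}[A]=\frac1L\int_0^L\dd\theta\,\sum_{k=0}^J\ell_k(0,\theta)\,A(u_k)\,,
\end{equation}
and \eqn{coef} shows that the error decreases geometrically. Of the behavior at
$z=1$ only $\nu$ and $J$ are used. Known exponents and logarithms are exploited in
a similar spirit in generalized Richardson extrapolation~\cite{Sidi} and in the
singularity elimination of~\cite{CD}.

The rate can be made explicit when the function is regular at $z=0$. Choose
$\sigma=(J+1)L/2$. On $\Gamma$ one then has $\Re(1/w)\ge1/[(J+1)L]$, while
$|\zeta|=\exp[-4\pi^2\kappa\,\Re(1/w)]$. With $n_0$ moments alone,
\begin{equation}\label{osrate}
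|c_{00}-c_{00}[A]|\le C\exp\bigg[-\bigg(\frac{2\pi\kappa}{\nu(J+1)}-\epsilon\bigg)n_0\bigg]\,.
\end{equation}
High-energy terms, where they can be used, multiply the bound by
$\exp(-n_\infty\min_\Gamma\Re h_\infty)$ and replace $\epsilon n_0$ by
$\epsilon N$.

For $S=\{0,1,\infty\}$ we have $\kappa=1/4$. The set $S=\{0,1,9,\infty\}$ of the
equal-mass sunrise diagram is uniformized by the group
$\Gamma_1(6)$~\cite{Beukers,BSW}, in terms of Dedekind's function $\eta(\tau)$:
\[
z=9\,\frac{\eta(\tau)^4\,\eta(6\tau)^8}{\eta(2\tau)^8\,\eta(3\tau)^4}\,.
\]
Here $z=1$ is the cusp $\tau=0$ of width six, so $\kappa=1/6$. For $\nu=1$ the
convergence factors per moment in these two cases are $e^{-\pi/(2J+2)}$ and
$e^{-\pi/(3J+3)}$. We do not claim that they are optimal.

\eqn{os} also controls the residual dependence on the gauge parameter $\xi$ that is
discussed in~\cite{mass,review}. At fixed order the input is a polynomial in $\xi$,
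while the exact on-shell limit does not depend on $\xi$. Because our approximation
is linear, the result is again a polynomial in $\xi$. Applying \eqn{coef} to each
power separately shows that all its non-constant coefficients tend to zero
geometrically.

\section{Conclusions}

Under assumptions (A) and (B), the expansions that enter the Pad\'e procedure
determine a correlator with a geometrically small error, uniformly along the cut.
Away from the singular points the error of \eqn{approx} is governed by the explicit
function $\Theta$, which is optimal in the sense of \eqn{lower}. Pad\'e
approximants with a fixed threshold subtraction cannot converge geometrically
across a four-quark threshold. Singlet diagrams and on-shell limits are covered by
the same formula.

These results are asymptotic in the number of input terms. Their constants depend
on the size of the function on neighboring sheets, and we have not made a numerical
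study. We therefore do not claim an improvement of the present four-loop numbers,
which rest on only a few terms. Whether the Pad\'e scheme itself converges at some
slower rate remains open.

\begin{thebibliography}{99}
\bibitem{BFT} D.J.~Broadhurst, J.~Fleischer, O.V.~Tarasov, {\it Z.~Phys.} {\bf C 60} (1993) 287.
\bibitem{BB} P.A.~Baikov, D.J.~Broadhurst, hep-ph/9504398.
\bibitem{CKS} K.G.~Chetyrkin, J.H.~K\"uhn, M.~Steinhauser, {\it Phys.~Lett.} {\bf B 371} (1996) 93.
\bibitem{review} R.V.~Harlander, {\it Pad\'e approximation to fixed order QCD calculations}, hep-ph/0102266.
\bibitem{HMZ} A.H.~Hoang, V.~Mateu, S.~Mohammad Zebarjad, {\it Nucl.~Phys.} {\bf B 813} (2009) 349.
\bibitem{KMMM} Y.~Kiyo, A.~Maier, P.~Maierh\"ofer, P.~Marquard, {\it Nucl.~Phys.} {\bf B 823} (2009) 269.
\bibitem{BMM} P.A.~Baikov, A.~Maier, P.~Marquard, arXiv:1307.6105.
\bibitem{GP} D.~Greynat, S.~Peris, arXiv:1006.0643; D.~Greynat, P.~Masjuan, S.~Peris, arXiv:1104.3425.
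\bibitem{MM} A.~Maier, P.~Marquard, {\it Life of $\Pi$}, arXiv:1710.03724.
\bibitem{Stahl} H.~Stahl, {\it J.~Approx.~Theory} {\bf 91} (1997) 139.
\bibitem{MP} P.~Masjuan, S.~Peris, arXiv:0903.0294.
\bibitem{DHR} S.~Ditsch, J.M.~Henn, P.~Raman, arXiv:2606.27101.
\bibitem{boot} H.~Brochet et al., {\it The Stieltjes Bootstrap for Feynman Integrals}, arXiv:2609.37536.
\bibitem{CD} O.~Costin, G.V.~Dunne, {\it Uniformization and Constructive Analytic Continuation of Taylor Series}, arXiv:2009.01962.
\bibitem{FNT} F.~Forner, C.~Nega, L.~Tancredi, arXiv:2411.19042.
\bibitem{Garnett} J.B.~Garnett, {\it Bounded Analytic Functions}, Academic Press, 1981.
\bibitem{Walsh} J.L.~Walsh, {\it Interpolation and Approximation by Rational Functions in the Complex Domain}, American Mathematical Society, 1935.
\bibitem{BSW} C.~Bogner, A.~Schweitzer, S.~Weinzierl, {\it Nucl.~Phys.} {\bf B 922} (2017) 528.
\bibitem{NT} Y.~Nakatsukasa, L.N.~Trefethen, arXiv:2010.01807.
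\bibitem{Newman} D.J.~Newman, {\it Michigan Math.~J.} {\bf 11} (1964) 11.
\bibitem{Tij} R.~Tijdeman, {\it Indag.~Math.} {\bf 33} (1971) 1.
\bibitem{Tit} E.C.~Titchmarsh, {\it The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.
\bibitem{sing} K.G.~Chetyrkin, R.~Harlander, M.~Steinhauser, {\it Phys.~Rev.} {\bf D 58} (1998) 014012.
\bibitem{mass} K.G.~Chetyrkin, M.~Steinhauser, {\it Nucl.~Phys.} {\bf B 573} (2000) 617.
\bibitem{top} K.G.~Chetyrkin, R.~Harlander, T.~Seidensticker, M.~Steinhauser, {\it Phys.~Rev.} {\bf D 60} (1999) 114015.
\bibitem{Sidi} A.~Sidi, {\it Practical Extrapolation Methods}, Cambridge University Press, 2003.
\bibitem{Beukers} F.~Beukers, {\it Ast\'erisque} {\bf 147--148} (1987) 271.
\end{thebibliography}

\end{document}
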